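# Resonant turbulence on open string worldsheets in AdS₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Nambu-Goto open string in AdS₃ can be turbulent when its endpoints slide on a cylinder of finite radius. For every radius there are infinitely many rigidly rotating strings near which arbitrarily small smooth perturbations drain the energy from any fixed set of worldsheet modes. Near the same strings, coordinate-independent Sobolev norms grow from arbitrarily small to arbitrarily large values. Both statements also hold for infinitely many Gubser-Klebanov-Polyakov (GKP) open strings. We further exhibit three-wave resonances that rule out smooth action-angle variables. For free endpoints, we prove that small perturbations of any GKP open string never develop a cascade.

## 1 Introduction

Integrability is one of the main tools for studying strings in the AdS/CFT correspondence. The classical closed string in AdS is integrable [1]. For an open string, the conserved charges survive only under suitable boundary conditions [2], and sufficient conditions in AdS₃ were classified in Ref. [3].

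We write the metric of AdS₃ with unit radius as

$$ds^2=-c^2dt^2+d\rho^2+s^2d\theta^2,\qquad c=\cosh\rho,\quad s=\sinh\rho .$$

Boundary conditions are labelled by the Neumann (N) or Dirichlet (D) choice for $(t,\rho,\theta)$. Thus (N,N,N) describes free endpoints, and (N,D,N) describes endpoints sliding on a "brane" $\rho=\rho_0$.

Ishii, Kitaku, Murata and Yoo [4] numerically evolved a perturbed GKP string [5] under both conditions. They observed an energy cascade for (N,D,N) and none for (N,N,N), and took this as evidence that (N,D,N) is non-integrable. Carelse, Tribelhorn and Zoubos [6] recently supported this conclusion by applying the Ghoshal-Zamolodchikov criterion to the Pohlmeyer-reduced model. That criterion tests the form of a boundary condition and does not determine the evolution. To our knowledge, neither the cascade nor its absence has been proved.

In this paper we establish four results for the full nonlinear equations.

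1. For (N,D,N) and every $\rho_0>0$, arbitrarily small perturbations of certain rotating strings produce a cascade in the energy spectrum of Ref. [4], with an explicit exponential bound on its progress (Theorem 1).
2. Near these strings, coordinate-independent Sobolev norms grow from any $\delta>0$ to any large $R$, in a time smaller than any prescribed power of $R$ (Theorem 2).
3. For every $\rho_0>0$ there are rotating strings around which (N,D,N) has no smooth action-angle variables. No assumption is made about a Lax pair or the locality of the charges (Theorem 3).
4. For (N,N,N), the spectrum and the Sobolev norms of a slightly perturbed GKP string obey bounds that are uniform for all time (Theorem 4).

The first three results also hold at infinitely many GKP open strings. In Theorems 1 and 2, the same background is then turbulent under one boundary condition and not under the other.

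Cascades on open strings ending on the AdS boundary were studied in Refs. [3,7,8]. The mechanism we find, the focusing of null rays by a resonant oscillation, is known for cavities with an externally driven wall [9]. Here the string supplies the oscillation itself. The formulation of Theorem 2 follows Ref. [10]. The closest rigorous precedents are Refs. [11,12], where low modes amplify a high-frequency wave in other quasilinear equations. Theorem 3 applies the resonance criterion of Poincaré and of Zakharov and Schulman [13]. Theorem 4 uses the known relation between null curves in AdS₃ and the KdV hierarchy [14].

Section 2 gives the equations and two measures of turbulence. Section 3 describes the rotating strings and their normal modes. The theorems are in section 4, and section 5 discusses their scope. Appendices A–C contain the technical parts of the proofs.

## 2 Nambu-Goto strings in AdS₃

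### 2.1 Equations of motion

Let $X=(ce^{it},se^{i\theta})\in\mathbb R^{2,2}$, so that $X^2=-1$. We use null coordinates $u,v$ with $t_u,t_v>0$, and put $\tau=u+v$ and $\sigma=u-v\in[-\ell,\ell]$. Subscripts denote derivatives. The string obeys

$$X_{uv}=-hX,\qquad h=-X_u\cdot X_v,\qquad X_u^2=X_v^2=0. \tag{2.1}$$

In components, the evolution equations are

$$(c^2t_u)_v+(c^2t_v)_u=0,\qquad (s^2\theta_u)_v+(s^2\theta_v)_u=0,\qquad \rho_{uv}+sc\,(t_ut_v-\theta_u\theta_v)=0. \tag{2.2}$$

We let $\rho$ change sign where the string crosses the center. At $\sigma=\pm\ell$ we impose

$$\text{(N,N,N)}:\ X_\sigma=0,\qquad\qquad \text{(N,D,N)}:\ t_\sigma=\theta_\sigma=0,\quad|\rho|=\rho_0 .$$

Each problem is a semilinear wave system with linear boundary conditions. We use the standard consequences of integrating along characteristics. Smooth compatible data give a smooth solution, which continues while $X$ and its first derivatives are bounded. On compact $\tau$ intervals it depends continuously on the data in every $C^j$, $j\ge1$.

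A *ray* is a line of constant $u$ or $v$, continued by reflection at the endpoints.

### 2.2 Energy spectrum

The conserved energy is $E=\int dE$, where $dE=c^2(t_udu-t_vdv)$. At constant $\tau$ this is $c^2t_\tau\,d\sigma$. Following Ref. [4], set $\sigma=\ell\tanh(\tan\sigma')$ and

$$C_n=\int_{-\ell}^{\ell}\sqrt{c^2t_\tau}\;e_n\,d\sigma,\qquad e_n=\Big(\frac1\pi\frac{d\sigma'}{d\sigma}\Big)^{1/2}e^{-2in\sigma'} . \tag{2.3}$$

The spectrum is $E_0=|C_0|^2$ and $E_n=2|C_n|^2$ for $n\ge1$, so that $\sum_nE_n=E$.

### 2.3 Curvature and its reflection

Define the direction $\alpha$ of $X_u$ by

$$\rho_u=ct_u\cos\alpha,\qquad s\theta_u=ct_u\sin\alpha,$$

and define $\beta$ likewise from $X_v$. Equations (2.2) give

$$\partial_v\log t_u=-s\,t_v(\cos\alpha+\cos\beta),\qquad \alpha_v=t_v\Big(s\sin\alpha-\frac{c^2}{s}\sin\beta\Big), \tag{2.4}$$

together with the equations obtained by exchanging $(u,\alpha)$ and $(v,\beta)$.

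Let $p$ be the component of $X_{uu}$ along the unit spatial vector with direction $\alpha+\pi/2$, and define $q$ similarly from $X_{vv}$. Then

$$p=t_u(c\,\alpha_u+\theta_u),\qquad q=t_v(c\,\beta_v+\theta_v). \tag{2.5}$$

Both are smooth at folds and at the center. Since $X_{uu}$ is orthogonal to $X$ and $X_u$, we have $p^2=X_{uu}^2$ and

$$(X_{uu}^2)_v=-2X_{uu}\cdot(hX)_u=0 .$$

Hence $p=p(u)$ and $q=q(v)$, as is familiar from the Pohlmeyer reduction [15].

At a free endpoint, $X_u=X_v$ and $X_{uu}=X_{vv}$. On the brane, $t_u=t_v=t_\tau$, $\theta_u=\theta_v=\theta_\tau$ and $\alpha+\beta=\pi$. Differentiating the last relation along the boundary and using (2.4) gives

$$\alpha_u+\beta_v=-\alpha_v-\beta_u=2\theta_\tau/c .$$

The reflection laws are therefore

$$\text{(N,N,N)}:\ p=q,\qquad\qquad \text{(N,D,N)}:\ p+q=4t_\tau\theta_\tau . \tag{2.6}$$

The curvatures $P_+=p/t_u^2$ and $P_-=q/t_v^2$ do not depend on the choice of null coordinates. Neither do the derivatives $D_+=t_u^{-1}\partial_u$ and $D_-=t_v^{-1}\partial_v$. A straight string rotating with angular velocity $\Omega$ has $P_\pm=2\Omega$. We measure the deviation from it by

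$$\mathcal K_d(t)^2=\sum_\pm\sum_{j=0}^d\int_{t=\rm const}\big|D_\pm^j(P_\pm-2\Omega)\big|^2\,dE . \tag{2.7}$$

## 3 Setup

### 3.1 Rotating strings

For $0<k<1$ and $\Omega=1/k$, the GKP solution is

$$t=\tau,\qquad\theta=\Omega\tau,\qquad\tanh\bar\rho(\sigma)=k\,\mathrm{sn}(\sigma/k\,|\,k^2). \tag{3.1}$$

It obeys $\bar\rho'^2=\bar c^2-\Omega^2\bar s^2$, where bars denote background values. Its first fold is at $\sigma=k\mathbf K$, with $\mathbf K=\mathbf K(k)$ the complete elliptic integral of the first kind.

For $\ell<2k\mathbf K$, the restriction to $|\sigma|\le\ell$ satisfies (N,D,N) with $\rho_0=\bar\rho(\ell)$. We call it a *rod* and consider two families.

* **Family G** consists of the GKP open strings of Ref. [4], with $\ell=k\mathbf K$ and $\tanh\rho_0=k$. They also satisfy (N,N,N).
* **Family B($\rho_0$)** has a fixed brane radius. Here $\tanh\rho_0\le k<1$, and $\ell\in[k\mathbf K,2k\mathbf K)$ solves $\bar\rho(\ell)=\rho_0$. The family starts at a GKP open string. Its other members extend beyond the brane and fold back onto it.

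In both families $\ell$ is continuous in $k$, and $\ell\to\infty$ as $k\to1$.

### 3.2 Reduction to a single field

We consider perturbations that are invariant under the rotation by $\pi$. Then $\rho$ is odd in $\sigma$, while $t$ and $\theta$ are even.

Normal displacements are singular at a fold, so we use the angular momentum as a coordinate, as in Ref. [16]. By (2.2), there is an odd function $y$ with

$$y_u=s^2\theta_u,\qquad y_v=-s^2\theta_v .$$

Substitution turns (2.2) and the constraints into the string equations for the metric

$$-c^2dt^2+d\rho^2+s^{-2}dy^2 . \tag{3.2}$$

The condition $\theta_\sigma=0$ becomes $y_\tau=0$. Thus (N,D,N) says that the dual string has fixed endpoints. The remaining condition $t_\sigma=0$ then follows from the constraints.

Put $y=x^3/3$ and $s=xS(t,x)$, with $S$ even in $x$. The dual action is $-\int\sqrt{\mathcal D}\,dt\,dx$, where

$$\mathcal D=(S+xS_x)^2+\frac{x^2}{S^2}+x^4\Big(1-\frac{S_t^2}{S^2(1+x^2S^2)}\Big). \tag{3.3}$$

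On a rod, $\bar y(\sigma)=\Omega\int_0^\sigma\bar s^2$, so $x$ is a smooth odd function of $\sigma$ with positive derivative. The rod is therefore a smooth static solution $\bar S(x)>0$ on an interval $|x|\le x_0$. It has $\mathcal D>0$ everywhere, including at the folds.

Appendix A shows that $U=S-\bar S$ obeys a smooth quasilinear wave equation when regarded as a radial function on the five-dimensional ball $B^5$ of radius $x_0$. The boundary condition is $U=0$.

Conversely, every small smooth radial solution gives a smooth (N,D,N) string. Its induced metric $-c^2dt^2+d\rho^2+x^2S^{-2}dx^2$ is smooth and Lorentzian on $|x|\le x_0$. The angle $\theta$ is recovered from the smooth closed form $d\theta=S^{-2}(x_udu-x_vdv)$.

We label points of the string by $\xi\in[-\ell,\ell]$, defined by $y=\bar y(\xi)$. We fix the null coordinates by requiring $\tau=0$ and $\sigma=\xi$ at $t=0$.

### 3.3 Normal modes and resonances

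In terms of $\xi$, the Lagrangian density is

$$-\big[c^2\rho_\xi^2+\Omega^2\bar s^4s^{-2}(c^2-\rho_t^2)\big]^{1/2}.$$

Define $\psi=x\bar s\,\bar c^{-2}U$, so that $\rho-\bar\rho=\psi\coth\bar\rho$ to first order. Expanding and integrating by parts gives a quadratic action of the form

$$\frac{\Omega^2}{2}\int dt\int_0^\ell d\xi\,\big(\psi_t^2-\psi_\xi^2-V\psi^2\big).$$

To find $V$, note that translation in $y$ gives a static solution of the linearized equation, namely $z=\bar\rho'/(\bar s\bar c)$. From $z^2=\bar s^{-2}-\Omega^2\bar c^{-2}$ we obtain

$$z'=\Omega^2\tanh^2\bar\rho-\coth^2\bar\rho,\qquad V=\frac{z''}{z}=2\coth^2\bar\rho+2\Omega^2\tanh^2\bar\rho . \tag{3.4}$$

The normal modes solve

$$-\psi_n''+V\psi_n=\omega_n^2\psi_n,\qquad\psi_n=O(\xi^2)\ \text{as }\xi\to0,\qquad\psi_n(\ell)=0. \tag{3.5}$$

The eigenvalues are simple and continuous in $k$. Since $V\ge4\Omega>4$, every frequency is real and exceeds $2$. The rods are thus linearly stable under symmetric perturbations.

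The difference $V-2/\xi^2$ is bounded. The standard comparison with the spherical Bessel equation therefore gives, for modes normalized in $L^2(0,\ell)$,

$$\omega_n\ell=(n+\tfrac12)\pi+O(1/n),\qquad \psi_n=\sqrt{\frac2\ell}\Big(\cos\omega_n\xi-\frac{\sin\omega_n\xi}{\omega_n\xi}\Big)+o(1). \tag{3.6}$$

The error in $\psi_n'$ is $o(\omega_n)$. These estimates are uniform in $\xi$ and locally uniform in $k$.

We call a rod *resonant* if $\omega_n\ell\in\pi\mathbb Z$ for some $n$. That mode then completes a whole number of oscillations while a ray crosses the string.

**Lemma 1.** *Family G and every family B($\rho_0$) contain infinitely many resonant rods. Each resonant rod has a normal frequency $\omega\in(\pi/\ell)\mathbb Z$ such that none of $2\omega,3\omega,\dots$ is a normal frequency.*

*Proof.* The continuous function $\omega_1\ell>2\ell$ diverges as $k\to1$, so it passes through every large multiple of $\pi$. For a fixed rod, (3.6) allows only finitely many frequencies in $(\pi/\ell)\mathbb Z$. Take $\omega$ to be the largest. ∎

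## 4 Results

### 4.1 String motion

Write the equation for $U$ as $\mathcal E(U)=0$, and let

$$\|U\|_b^2=\sum_{j=0}^b\|\partial_t^jU\|^2_{H^{b-j}(B^5)} .$$

The following estimate is proved in appendix B.

**Lemma 2.** *Fix a rod, $b\ge6$ and $C_0>0$. There is a constant $C$ such that the following holds for small $\epsilon$. Let $\tilde U$ be smooth, radial and zero on $\partial B^5$, with*

$$\|\tilde U\|_{b+1}\le C_0\epsilon,\qquad\|\mathcal E(\tilde U)\|_{b-1}\le\varrho\qquad(-1\le t\le t_1).$$

*If $C\varrho(1+t_1)e^{C\epsilon t_1}\le\epsilon$, there is an exact smooth radial solution on $[0,t_1]$ with*

$$\|U-\tilde U\|_b\le C\varrho(1+t)e^{C\epsilon t}.$$

Fix a resonant rod and the frequency $\omega=m\pi/\ell$ of Lemma 1. Normalize its mode $\psi_*$ by $\psi_*'(\ell)=1$, which is possible because $\psi_*(\ell)=0$. Let $U_*$ be the corresponding function on $B^5$.

We construct an approximate solution $\tilde U=\sum_{j=1}^M\epsilon^jU_j$ with $U_1=U_*\cos\omega_\epsilon t$. The equation is invariant under $t\to-t$, so each $U_j$ can be sought as a finite sum of harmonics $\cos l\omega_\epsilon t$.

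At each order, the harmonic $l$ requires solving a radial elliptic Dirichlet problem at frequency $l\omega$. It is uniquely solvable for $l=0$ by positivity, and for $l\ge2$ by Lemma 1. For $l=1$ there is one solvability condition, which fixes the next coefficient of $\omega_\epsilon$. This harmonic is absent at second order, so $\omega_\epsilon=\omega+O(\epsilon^2)$. The residual is $O(\epsilon^{M+1})$.

For small $\epsilon$, the constant $C_0$, and hence $C$, can be chosen independently of $M$. Given $A>0$, take $M>2AC+2$. Lemma 2 then yields an exact solution with

$$U=\epsilon U_*\cos\omega_\epsilon t+O(\epsilon^2),\qquad0\le t\le2A\epsilon^{-1}\log(1/\epsilon), \tag{4.1}$$

in any prescribed norm $\|\cdot\|_b$.

We now follow the rays of this solution. A ray leaving either endpoint at time $t$ reaches the other at a time $F(t)$.

**Lemma 3.** *On the interval (4.1),*

$$F(t)=t+2\ell-\epsilon\cos\omega_\epsilon t+O(\epsilon^2), \tag{4.2}$$

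*and the derivative of the error is also $O(\epsilon^2)$.*

*Proof.* We omit the bars. For a perturbation $\eta=\psi\coth\rho$ of $\rho$, write the slopes of the rays as $dt/d\xi=\pm(1+d_\pm)$. Linearizing the null condition for (3.2) gives

$$d_\pm=\frac{\rho'(\eta_\xi\pm\eta_t)-(1+\Omega^2)sc\,\eta}{c^2}
=(\partial_\xi\pm\partial_t)\frac{\rho'\eta}{c^2}-2\Omega^2\psi\tanh^2\rho .$$

The second form uses $(\tanh\rho)''=-(1+\Omega^2)\tanh\rho+2\Omega^2\tanh^3\rho$.

The total derivative integrates to zero along a ray, because $\eta$ vanishes at both endpoints. For any mode $\psi_n(\xi)\cos\omega_nt$, extended evenly in $\xi$, the first-order delay is therefore

$$f_n(t)=-4\Omega^2\cos\omega_n(t+\ell)\int_0^\ell\psi_n\tanh^2\!\rho\,\cos\omega_n\xi\;d\xi .$$

By (3.4), the smooth function $g_n=\cos\omega_n\xi-(z/\omega_n)\sin\omega_n\xi$ satisfies

$$g_n''+(\omega_n^2-V)g_n=-(V+2z')\cos\omega_n\xi=-4\Omega^2\tanh^2\!\rho\,\cos\omega_n\xi .$$

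Multiplying by $\psi_n$ and integrating by parts twice gives

$$f_n(t)=-\psi_n'(\ell)\,g_n(\ell)\cos\omega_n(t+\ell). \tag{4.3}$$

At resonance $g_n(\ell)=(-1)^m$, so the delay caused by $\psi_*$ is $-\cos\omega t$.

The exact ray equation is an ordinary differential equation on a fixed interval, and it depends smoothly on $U$ and its first derivatives. Since (4.1) holds in $C^2$, the remainder is $O(\epsilon^2)$ in $C^1$. ∎

In terms of the phase $\varphi=\omega_\epsilon t+\pi/2$ modulo $2\pi$, one crossing acts as

$$\varphi\mapsto\varphi-\epsilon\omega\sin\varphi+O(\epsilon^2),\qquad\log F'=-\epsilon\omega\cos\varphi+O(\epsilon^2). \tag{4.4}$$

For small $\epsilon$, each ray passes through at most three stages, in the following order.

* On the repelling arc $\cos\varphi\le-3/4$, each crossing has $\log F'\ge\frac23\epsilon\omega$.
* Between the two arcs, $|\sin\varphi|$ is bounded below. This stage lasts $O(1/\epsilon)$ crossings and contributes $O(1)$ to $\sum\log F'$.
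* On the attracting arc $\cos\varphi\ge3/4$, which the ray never leaves, each crossing has $\log F'\le-\frac23\epsilon\omega$.

The focusing rate per unit time is

$$\Gamma=\frac{\epsilon\omega}{2\ell}. \tag{4.5}$$

### 4.2 Turbulence for (N,D,N)

#### 4.2.1 Energy spectrum

**Theorem 1.** *Fix a resonant rod and $A>0$. For every small $\epsilon$ there is a smooth (N,D,N) solution whose initial data are within $O(\epsilon)$ of the rod in any prescribed $C^j$ norm, with the following property. At each $0\le\tau\le A\epsilon^{-1}\log(1/\epsilon)$ there is a set $\Sigma_\tau\subset[-\ell,\ell]$ such that*

$$|\Sigma_\tau|\le Ce^{-\Gamma\tau/3},\qquad\int_{[-\ell,\ell]\setminus\Sigma_\tau}c^2t_\tau\,d\sigma\le Ce^{-\Gamma\tau/3}, \tag{4.6}$$

*with $C$ independent of $\epsilon$ and $\tau$. Consequently $\max_nE_n/E\to0$ as $\Gamma\tau\to\infty$, uniformly in $\epsilon$.*

*Proof.* Take the solution (4.1). We may assume $\tau\ge2\ell$. Let $t_B(\tau)=t(\tau,\pm\ell)$. A crossing takes worldsheet time $2\ell$, so

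$$t_B(\tau+2\ell n)=F^n(t_B(\tau)).$$

By (2.4), $t_u$ changes by a bounded factor during one crossing at constant $u$, and likewise for $t_v$. Tracing both rays through $(\tau,\sigma)$ back to the brane gives

$$c^2t_\tau\le C\big[t_B'(\tau-\ell-\sigma)+t_B'(\tau-\ell+\sigma)\big]. \tag{4.7}$$

Write $[\tau-2\ell,\tau]=I+2\ell n$ with $I\subset[0,4\ell]$. On $I$ we have $t_B'=1+O(\epsilon)$. Each image $F^j(t_B(I))$ has the form $[t,F(t)]$, and hence has bounded length.

Let $I_1\subset I$ label the rays that are still on the repelling arc after $\lfloor n/2\rfloor$ crossings. These crossings expand lengths by at least $C^{-1}e^{\Gamma\tau/3}$. Since the image has bounded length,

$$|I_1|\le Ce^{-\Gamma\tau/3}.$$

For all other rays, the remaining crossings multiply lengths by at most $Ce^{-\Gamma\tau/3}$. Hence

$$\int_{(I\setminus I_1)+2\ell n}t_B'\le Ce^{-\Gamma\tau/3}.$$

Let $\Sigma_\tau$ be the set on which either argument in (4.7) lies in $I_1+2\ell n$. This proves (4.6).

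Finally, split the integral (2.3) and apply the Cauchy-Schwarz inequality:

$$|C_n|\le\sqrt E\,\|e_n\|_{L^2(\Sigma_\tau)}+Ce^{-\Gamma\tau/6}.$$

The function $|e_n|^2$ is integrable and independent of $n$, so the right-hand side tends to zero uniformly in $n$. ∎

At the end of the interval, $\Gamma\tau$ is proportional to $\log(1/\epsilon)$. The fraction of the energy left in any fixed finite set of modes therefore vanishes as $\epsilon\to0$.

#### 4.2.2 Sobolev norms

The spectrum (2.3) refers to worldsheet coordinates, and the embedded surface (4.1) itself stays smooth and nearly straight. We now show that the same focusing also produces small scales in the geometry of the string.

**Theorem 2.** *Fix a resonant rod, an integer $d\ge0$ and numbers $\delta,a>0$. For every sufficiently large $R$ there is a smooth (N,D,N) solution, initially within $\delta$ of the rod in $C^{d+1}$, such that*

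$$\mathcal K_d(0)<\delta,\qquad\mathcal K_d(t_*)>R\quad\text{for some }t_*\le R^a .$$

*Proof.* Set $\epsilon=R^{-a/2}$ and $\Gamma t_*=2\log R$. Then $t_*\le R^a$ for large $R$, and $t_*$ lies in the range of (4.1) if $A$ is large enough.

The ray of constant $u$ starting at $\xi$ first meets the brane at $t=\xi+\ell+O(\epsilon)$, so these rays cover all phases. We can therefore choose an interval $\mathcal I$, independent of $\epsilon$ and away from $0$ and $\pm\ell$, whose rays start on the attracting arc. Along them, the transverse derivative $\lambda$ of $t$, which is alternately $t_u$ and $t_v$, obeys

$$\lambda\le Ce^{-2\Gamma t/3}. \tag{4.8}$$

Let $\phi\not\equiv0$ be a smooth even function supported in $\mathcal I\cup(-\mathcal I)$. Change the dual initial data by

$$\rho_t\to\rho_t+\delta'N^{-d-1}\phi(\xi)\sin N\xi ,$$

and reconstruct the string data as in section 3.2. The constraints hold by construction. Near the endpoints the data change only by a rigid rotation, so they remain compatible with the boundary conditions.

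Let $N\to\infty$ at fixed $\epsilon$. The new data $(X,X_\tau)$ converge to the old ones in $C^{d+1}\times C^d$. Hence, for large $N$, the new solution exists beyond $t_*$, and it converges to the old one in $C^{d+1}$.

Next we compute the initial change in $p$. Tangency of the null direction to the dual worldsheet gives

$$\cos\alpha=\rho_t/c+s\rho_y\sin\alpha .$$

On the rod this implies $\partial\alpha/\partial\rho_t=-\sin\alpha/c$, which is nonzero because $\sin\alpha=\Omega\tanh\bar\rho$. In (2.5), write $\alpha_u=2\alpha_\sigma+\alpha_v$ and use (2.4) for $\alpha_v$. We find

$$\Delta p=\delta'N^{-d}\kappa(\xi)\phi(\xi)\cos N\xi+o(1)\quad\text{in }C^d. \tag{4.9}$$

Here $\kappa$ is smooth, and $|\kappa|$ is bounded above and below on the support of $\phi$, uniformly in $\epsilon$. The change in $q$ has the same form. Thus

$$\limsup_{N\to\infty}\mathcal K_d(0)\le C(\epsilon+\delta').$$

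This is less than $\delta$ for large $R$ and a small $\delta'$ independent of $R$.

Now $p$ and $q$ are constant along rays and reflect according to (2.6). The source $4t_\tau\theta_\tau$ converges in $C^d$, and the number of reflections before $t_*$ is bounded independently of $N$. So (4.9) still holds at $t_*$, up to sign, as a function of the ray label.

In $D_\pm^dP_\pm$, the oscillating term is multiplied by $\lambda^{-d-2}$, and all other terms converge uniformly. The cross term in (2.7) vanishes by the Riemann-Lebesgue lemma. The measure $dE$ is comparable to $\lambda\,d\xi$. By (4.8),

$$\liminf_{N\to\infty}\mathcal K_d(t_*)^2\ \ge\ \frac{\delta'^2}{C}\int_{\mathcal I}\lambda^{-2d-3}\phi^2\,d\xi\ \ge\ \frac{\delta'^2}{C'}e^{2\Gamma t_*}=\frac{\delta'^2R^4}{C'} .$$

This exceeds $R^2$ for large $R$, so a sufficiently large finite $N$ gives the required solution. ∎

These solutions are symmetric, and the rod is linearly stable in that class. The growth is a nonlinear effect.

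### 4.3 Non-integrability for (N,D,N)

Let $a_1=\int_0^\ell\psi\psi_1\,d\xi$, and let $H_1=\frac12(\dot a_1^2+\omega_1^2a_1^2)$ be the energy of the lowest mode. Suppose there were smooth action-angle (Birkhoff) variables around a rod. The first action would then be a conserved quantity proportional to $H_1$, up to cubic terms.

**Theorem 3.** *Family G and every family B($\rho_0$) contain infinitely many rods near which (N,D,N) has no conserved quantity of the form $H_1+O(\|U\|_b^3)$, for any $b\ge6$.*

*Proof. Step 1: an exact resonance.* For any large integer $m$, choose a compact interval of $k$ at whose ends $\omega_1\ell-m\pi$ has opposite signs. By (3.6), $(\omega_{N+m}-\omega_N)\ell\to m\pi$ uniformly on it. For each large $N$ there is therefore a value $k_N$ at which

$$\omega_1+\omega_N=\omega_{N+m}. \tag{4.10}$$

Along this sequence $\omega_1\ell\to m\pi$. Different $m$ thus give infinitely many distinct rods.

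*Step 2: its coupling is nonzero.* Let $U_1$ be the sum of the three modes $\psi_n\cos(\omega_nt+\vartheta_n)$ with $n=1,N,N+m$. For large $N$, (4.10) is the only three-wave relation among them. The time average of the cubic Lagrangian on $U_1$ therefore has the form

$$\langle L_3\rangle=\gamma\cos(\vartheta_1+\vartheta_N-\vartheta_{N+m}).$$

The Lagrangian is smooth on $B^5$, so terms with at most one derivative on the high modes contribute $O(\omega_N)$. The terms with two such derivatives come from the principal part of the second variation of the action. That part factorizes along the rays, and its change due to mode 1 is

$$\frac{\Omega^2}{2}\Big[d_+\psi_t(\psi_t-\psi_\xi)+d_-\psi_t(\psi_t+\psi_\xi)+\mu\,(\psi_t^2-\psi_\xi^2)\Big]. \tag{4.11}$$

Here $\psi$ contains the two high modes. The functions $d_\pm$ are those of Lemma 3 for mode 1, and $\mu$ is bounded. Rewriting $U_x$ in terms of $\psi_\xi$ costs $o(\omega_N^2)$, since $\|\psi_N/\xi\|_{L^2}=o(\omega_N)$.

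By (3.6), each high mode can be replaced at leading order by

$$(2\ell)^{-1/2}\sum_\pm\cos\big(\omega_n(t\mp\xi)+\vartheta_n\big).$$

Resonant products of oppositely moving waves oscillate rapidly in $\xi$ and contribute $o(\omega_N^2)$. For waves moving in the same direction, the $\mu$ term vanishes, and the bracket in (4.11) reduces to $2d_\pm\psi_t^2$. After shifting $t$ by $\pm\xi$, the $\xi$ integral becomes

$$\int_0^\ell\big[d_+(t+\xi,\xi)+d_-(t-\xi,\xi)\big]d\xi .$$

This is the delay of the ray that passes the center at time $t$. Using (4.3), we obtain

$$\gamma=-\frac{\Omega^2\omega_N\omega_{N+m}}{4\ell}\big[\psi_1'(\ell)g_1(\ell)+o(1)\big].$$

We have $g_1(\ell)\to(-1)^m$, and $|\psi_1'(\ell)|$ is bounded below on the compact interval of $k$. Hence $\gamma\ne0$ for large $N$. Fix such an $N$.

*Step 3: the obstruction.* For any fixed $t_1$, Lemma 2 gives solutions $U=\epsilon U_1+O(\epsilon^2)$ on $[0,t_1]$. Project the equation of motion onto $\psi_1$. At order $\epsilon^3$, the derivative $\dot H_1=\dot a_1(\ddot a_1+\omega_1^2a_1)$ is a trigonometric polynomial with mean

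$$\gamma'=\omega_1\Omega^{-2}\,\partial\langle L_3\rangle/\partial\vartheta_1 .$$

Choose the phases so that $\gamma'\neq0$. Then

$$\lim_{\epsilon\to0}\epsilon^{-3}\big[H_1(t_1)-H_1(0)\big]=\gamma't_1+O(1).$$

A conserved quantity $H_1+O(\|U\|_b^3)$ would bound the left-hand side by $C\sup_t\|U_1\|_b^3$, independently of $t_1$. This is impossible for large $t_1$. ∎

### 4.4 Absence of turbulence for (N,N,N)

**Theorem 4.** *Every smooth (N,N,N) solution with $P_\pm>0$ initially exists for all time, and*

$$\sup_\tau E_n(\tau)\le C_j\,n^{-j}\qquad\text{for all }j,n\ge1. \tag{4.12}$$

*Moreover, for every GKP open string and $d\ge2$ there are $\delta,C>0$ with the following property. If the initial data are within $\delta$ of that string in $C^1$ and $\mathcal K_d(0)<\delta$, then $\sup_t\mathcal K_d(t)\le C$.*

*Proof.* Even reflection at the endpoints gives a smooth closed string. By (2.6), $p$ and $q$ are given by one positive periodic function. A single change of null coordinates therefore sets $p=q=1$ for all time. Let $(u,v)\sim(u+L,v-L)$ be the resulting periodicity.

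*Step 1: a positive conserved charge.* Define

$$T=-\tfrac14X_{uuu}^2,\qquad Y=X_{uuu}-2TX_u,\qquad W=-Y\cdot X_v .$$

Differentiating $X^2=-1$, $X_u^2=0$ and $X_{uu}^2=1$ shows that the only nonzero inner products in the frame $(X,X_u,X_{uu},Y)$ are

$$X^2=-1,\qquad X_{uu}^2=1,\qquad X_u\cdot Y=-1 .$$

Expanding $Y_u$ in this frame gives

$$X_{uuu}=Y+2TX_u,\qquad Y_u=2TX_{uu}-X. \tag{4.13}$$

The vector $Y$ is null and tangent to AdS₃. It is future directed because $X_u\cdot Y<0$, and hence $W\ge0$.

From $X_{uuuv}=-(hX)_{uu}$ and (4.13) we obtain

$$T_v=-h_u,\qquad h_{uu}=W+2Th,\qquad W_u=2Th_u. \tag{4.14}$$

It follows that $(T^2)_v+W_u=0$, so

$$Q_0=\oint\big(T^2du-W\,dv\big)$$

is conserved. Evaluate $Q_0$ and the energy on a loop made of one segment with $du>0$, $dv=0$ and one with $du=0$, $dv<0$. Both segments contribute non-negatively. The Euclidean norm in $\mathbb R^4$ satisfies $|X_u|\le2c^2t_u$. On every segment of length $L$ at constant $v$ we therefore have

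$$\int T^2du\le Q_0,\qquad\int|X_u|\,du\le4E. \tag{4.15}$$

*Step 2: the frame is bounded.* Each Cartesian component $\mathbf w=(w_0,w_1,w_2,w_3)$ of the frame solves

$$w_0'=w_1,\qquad w_1'=w_2,\qquad w_2'=w_3+2Tw_1,\qquad w_3'=2Tw_2-w_0 .$$

We claim that $\max|\mathbf w|\le C(Q_0,L)\int|w_1|$.

If not, there is a sequence of potentials $T$ and solutions with $\max|\mathbf w|=1$ and $\int|w_1|\to0$. By (4.15), the solutions are bounded in $H^1$. Along a subsequence, $\mathbf w$ converges uniformly and $T$ converges weakly in $L^2$. The limit is a nonzero solution with $w_1\equiv0$. But the equations then force $w_2=w_3=w_0=0$, a contradiction. The same argument makes $C$ locally uniform in $L$.

Thus $X,X_u,X_{uu},Y$ are uniformly bounded, and so are their counterparts in $v$. This gives global existence and bounds $h$, $h_u$ and $W$. The relation $X_u\cdot Y=-1$ bounds $t_u$ away from zero, and likewise for $t_v$.

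*Step 3: higher derivatives.* Appendix C bounds $\|\partial_u^jT\|_{L^2}$ on every constant-$t$ slice, in terms of the bounds above and the initial norms of $T,\dots,\partial_u^jT$. By (4.13) and (2.1), every derivative of $X$ is then bounded for all time.

This remains true in the original null coordinates, which differ by one fixed smooth reparametrization compatible with the periodicity. All derivatives of $\sqrt{c^2t_\tau}$ are therefore bounded. The factor $(d\sigma/d\sigma')^{1/2}$ vanishes to all orders at the endpoints, so repeated integration by parts in $\sigma'$ gives (4.12).

Finally, in the coordinates with $p=1$ we have $P_+=t_u^{-2}$ and $\partial_u=P_+^{-1/2}D_+$. Hence $\partial_u^jT$ is affine in $D_+^{j+2}P_+$, with coefficients depending smoothly on lower derivatives, the position and the direction.

For data as in the second assertion, the Sobolev inequality and (2.4) give $P_\pm>\Omega$ and uniform bounds on these coefficients. The initial norms of $\partial_u^jT$ for $j\le d-2$ are thus uniformly bounded, as are $Q_0$, $E$, $L$ and $1/L$. At later times, (4.13) bounds $\partial_u^{d+1}X$ in $L^2$ and the lower derivatives pointwise. Together with the same estimates in $v$, this bounds $\mathcal K_d$. ∎

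## 5 Conclusion

We have proved that the choice between (N,N,N) and (N,D,N) can decide whether a rotating string is turbulent. The difference lies in the reflection law (2.6). A free endpoint preserves the quadratic differential $p\,du^2$, which leads to positive conserved charges and bounds for all time. The brane does not preserve it, and a resonant normal mode can then focus the rays exponentially. The curvature of AdS is also needed: in flat space $t_{uv}=0$, so $F$ is a rigid shift.

The results have the following limits. Theorems 1 and 2 cover every brane radius, but only resonant rods. In particular, they do not describe the finite-amplitude run at $k=0.5$ in Ref. [4] or its fitted power laws. They give arbitrarily large growth in finite time, and it remains open whether a single solution grows without bound. Theorem 3 excludes smooth action-angle variables, but not every possible additional conserved quantity.

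A natural next step is to study resonances of the crossing time with sums of several normal frequencies, which may extend the cascade to all values of $k$.

## A Regularity at the center

Let $Z=S+xS_x$, which is positive near $x=0$. Expanding (3.3) there gives

$$\sqrt{\mathcal D}=Z+\frac{x^2}{2S^2Z}+x^4\mathcal R(x^2,S,Z,S_t^2),$$

with $\mathcal R$ smooth. We also have the identities

$$Z=\partial_x(xS),\qquad\frac{x^2}{2S^2Z}=\partial_x\Big(\frac{x^3}{6S^3}\Big)+\frac{x^4S_x^2}{2S^4Z}.$$

We may therefore replace $\sqrt{\mathcal D}$ in the action by

$$x^4\Lambda=\sqrt{\mathcal D}-\partial_x\Big(xS+\frac{x^3}{6S^3}\Big).$$

The function $\Lambda$ is smooth away from $x=0$. Near $x=0$ it equals $S_x^2/(2S^4Z)+\mathcal R$, and its derivative terms at the origin are $S_x^2/(2S^5)-S_t^2/(2S^3)$.

The measure $x^4dx$ is the radial measure on $B^5$. Near the origin, extend $\Lambda$ to non-radial functions by

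$$xS_x\to\mathbf x\cdot\nabla S,\qquad S_x^2\to|\nabla S|^2 .$$

Elsewhere use $S_x\to\mathbf x\cdot\nabla S/|\mathbf x|$, and join the two extensions with a radial cutoff. Finally add $|\mathbf x|^2|\nabla S|^2-(\mathbf x\cdot\nabla S)^2$, which vanishes to second order on radial functions.

The resulting Lagrangian is smooth and $O(5)$ invariant, and it has the same radial solutions. At $\bar S$, its Hessian is negative in $S_t$ and positive definite in $\nabla S$. Its Euler-Lagrange equation thus has the form

$$\mathcal E(U)=w\,U_{tt}+\mathcal LU-a^{\mu\nu}(\mathbf x,U,\partial U)\,\partial_\mu\partial_\nu U-\mathcal N(\mathbf x,U,\partial U)=0. \tag{A.1}$$

Here $w(\mathbf x)>0$, the operator $\mathcal L$ is symmetric and uniformly elliptic, and all coefficients are smooth. At $(U,\partial U)=0$, $a^{\mu\nu}$ vanishes and $\mathcal N$ vanishes to second order.

By (3.4) and Gårding's inequality, $\langle\mathcal LU,U\rangle$ is equivalent to $\|U\|_{H^1}^2$ on radial functions that vanish on $\partial B^5$.

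## B Error estimate

We prove Lemma 2. We use the standard local theory of the Dirichlet problem for quasilinear wave equations [17]. For (A.1) with smooth forcing, small smooth compatible data give a unique smooth solution, which continues while $\|U\|_b$ stays small, where $b\ge6$. Uniqueness preserves radial symmetry.

Choose a smooth function $\zeta(t)$ equal to $1$ near $t=-1$ and to $0$ for $t\ge0$. Solve

$$\mathcal E(U)=\zeta\,\mathcal E(\tilde U),\qquad U=\tilde U\ \text{ near }t=-1 .$$

The compatibility conditions hold automatically, and $U$ is an exact solution for $t\ge0$. The difference $r=U-\tilde U$ satisfies

$$w\,r_{tt}+\mathcal Lr-a^{\mu\nu}(\mathbf x,U,\partial U)\,\partial_\mu\partial_\nu r=G. \tag{B.1}$$

As long as $\|r\|_b\le2\epsilon$, the Sobolev product estimates give $\|G\|_{b-1}\le C(\epsilon\|r\|_b+\varrho)$.

With $r_j=\partial_t^jr$, define

$$\mathcal H^2=\sum_{j=0}^{b-1}\int_{B^5}\Big[(w-a^{00})r_{j+1}^2+r_j\mathcal Lr_j+a^{il}\partial_ir_j\,\partial_lr_j\Big].$$

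Each $r_j$ is radial and vanishes on the boundary, so appendix A shows that this energy is positive. Apply elliptic regularity to the time derivatives of (B.1), in descending order, and absorb the terms of size $O(\epsilon)\|r\|_b$. This gives

$$\|r\|_b\le C(\mathcal H+\varrho).$$

Now apply $\partial_t^j$ to (B.1), multiply by $r_{j+1}$ and integrate. There are no boundary terms, and the operator $w\partial_t^2+\mathcal L$ conserves its part of $\mathcal H^2$ exactly. Every other term contains $G$ or a derivative of $a^{\mu\nu}$. Since $\|a^{\mu\nu}\|_{b-1}\le C\epsilon$, the commutators are bounded in $L^2$ by $C\epsilon\|r\|_b$. Hence

$$\frac{d\mathcal H}{dt}\le C(\epsilon\mathcal H+\varrho).$$

Gronwall's inequality gives the stated bound. By hypothesis that bound is at most $\epsilon$, so the assumption $\|r\|_b\le2\epsilon$ persists up to $t_1$. ∎

## C Conserved charges for (N,N,N)

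Write $\partial=\partial_u$. Equations (4.14) imply $\mathcal Mh=0$, where

$$\mathcal M=\partial^3-4T\partial-2T_u$$

is formally skew-adjoint. Assign weight $i+2$ to $\partial^iT$.

We use the conserved densities $R_j$ of the KdV hierarchy [18]. Each has weight $2j+4$ and the form

$$R_j=(\partial^jT)^2+\text{a polynomial in }T,\dots,\partial^{j-1}T .$$

Their variational derivatives $G_j$ obey $\partial G_j=-\mathcal MG_{j-1}$. The first two are $R_0=T^2$ and $R_1=T_u^2+2T^3$.

Modulo total $u$ derivatives, for $j\ge1$,

$$\partial_vR_j\simeq-G_jh_u\simeq-h\,\mathcal MG_{j-1}\simeq G_{j-1}\mathcal Mh=0 .$$

Thus $\partial_vR_j+\partial_u\Phi_j=0$ for some $\Phi_j$, and

$$Q_j=\oint\big(R_j\,du-\Phi_j\,dv\big)$$

is conserved.

By (4.14), $\Phi_j$ is linear in $h$, $h_u$ and $W$. Its coefficients are polynomials of weight at most $2j+2$ in $T$ and its derivatives. Since $\partial_vR_j$ contains no derivative beyond $\partial^jT$, the flux $\Phi_j$ contains none beyond $\partial^{j-1}T$. Counting weights shows that $\partial^{j-1}T$ appears at most quadratically in $\Phi_j$, and also in $R_j$ when $j\ge2$.

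Evaluate $Q_j$ on a constant-$t$ slice. By Step 2 of Theorem 4, $du$ and $-dv$ are comparable there, and $h$, $h_u$ and $W$ are bounded. The derivative of $\partial^iT$ along the slice is

$$\partial^{i+1}T-\frac{dv}{du}\,\partial^{i+1}h,$$

and the last term contains no derivative beyond $\partial^{i-1}T$. Therefore $L^2$ bounds on $T,\dots,\partial^{j-1}T$ give pointwise bounds on $T,\dots,\partial^{j-2}T$.

We now argue by induction on $j$.

* The charge $Q_0$ bounds $\|T\|_{L^2}$.
* In $Q_1$, the cubic term obeys $\int|T|^3\le C(1+\|T_u\|_{L^2})$. Hence $Q_1$ bounds $\|T_u\|_{L^2}$.
* For $j\ge2$, every term of $Q_j$ other than $\int(\partial^jT)^2du$ is already bounded. Hence $Q_j$ bounds $\|\partial^jT\|_{L^2}$.

The same estimates bound the value of $Q_j$ by the initial norms of $T,\dots,\partial^jT$. This proves the claim used in Theorem 4. ∎
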